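\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cI{\mathcal{I}}
\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}
\def\eps{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ord}{ord}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Quantisation and diagonalisation of the type (ii) compactified trigonometric Ruijsenaars-Schneider systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
The compactified trigonometric Ruijsenaars-Schneider systems of Feh\'er and Kluck come in two types. G\"orbe and Halln\"as quantised and diagonalised those of type (i) and left type (ii) open. We treat type (ii) for every particle number $n$. We determine the quantisation condition, realise the Hamiltonians as commuting self-adjoint difference operators on the lattice points of a polytope, and prove that their joint spectrum is simple and is given by the same lattice points. A self-dual orthonormal eigenbasis is obtained in closed form, together with a projective action of $SL(2,\Z)$. Under a coprimality condition, which always holds when $n$ is a prime power, the eigenfunctions are shown to be Macdonald polynomials at roots of unity with explicit weights and norms.
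\end{abstract}

\section{Introduction}\label{sec:intro}
The compactified trigonometric Ruijsenaars-Schneider (RS) system \cite{Rui95} describes $n\geq2$ particles on a circle of circumference $N=2\pi/\alpha$. Its Hamiltonian is
$$
H=\sum_{i=1}^n\cos p_i\,\sqrt{\prod_{j\neq i}\bigg(1-\frac{\sin^2\frac{\alpha g}{2}}{\sin^2\frac{\alpha}{2}(x_i-x_j)}\bigg)},\qquad 0<g<N.
$$
We work in the centre-of-mass hyperplane $E_n=\{x\in\R^n\mid x_1+\dots+x_n=0\}$ and extend the coordinates to all $j\in\Z$ by $x_{j+n}=x_j-N$.

Feh\'er and Kluck \cite{FKl} constructed a compact phase space for every $g$ such that $g/N$ is not a fraction with denominator at most $n$. With $k=\lfloor ng/N\rfloor$, the positions fill the polytope
\begin{equation}\label{Sigma}
\overline\Sigma=\{x\in E_n\mid x_j-x_{j+k}\leq g\leq x_j-x_{j+k+1}\ \text{for all }j\}.
\end{equation}
The coupling is of type (i) if $\overline\Sigma$ lies in the open alcove $\cA_n=\{x\in E_n\mid x_j>x_{j+1}\text{ for all }j\}$. In that case $\overline\Sigma$ is a simplex and the phase space is $\mathbb{CP}^{n-1}$. Otherwise the coupling is of type (ii), and particles can collide. Type (ii) occurs for all $n\geq4$ and is the typical case, as the number of type (ii) intervals grows quadratically in $n$ and the number of type (i) intervals at most linearly. Feh\'er and Dullin \cite{FD} recently described the singular fibres of these classical systems.

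At the quantum level, van Diejen and Vinet \cite{vDV} solved the case $k=0$ in terms of Macdonald polynomials. For integer $g$ their orthogonality relations reduce to those of Kirillov \cite{Kir}. G\"orbe and Halln\"as \cite{GH} extended the solution to all type (i) couplings, and van Diejen and G\"orbe \cite{vDG} treated the elliptic case with $k=0$. These works rely on the configuration space being a simplex. The type (ii) problem was posed in \cite{FKl,GH}, and we know of no earlier solution, even for $n=4$.

In this paper we solve it for all $n$. The requirement that the lattice fit the polytope turns out to force $N,g\in\Z$, so that $q=e^{\mathrm{i}\alpha}$ and $t=q^g$ are roots of unity. Theorem \ref{Thm:main} then provides the joint spectrum and a self-dual orthonormal eigenbasis, with no assumption on the type of $g$. Together with \cite{GH}, it covers all Feh\'er-Kluck systems that obey their quantisation conditions. Theorem \ref{Thm:Mac} identifies the eigenfunctions with Macdonald polynomials when $k$ or $k+1$ is coprime to $n$. In the remaining cases, which first occur for $n=6$, the formula of Theorem \ref{Thm:main} is the only one we obtain.

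Two difficulties are absent for type (i). The coefficients of the Hamiltonians have poles one step outside the lattice, so that even commutativity needs an argument. Moreover, in no gauge of Macdonald type do the coefficients vanish on all facets, so symmetric polynomials cannot simply be restricted to the lattice. We therefore find the spectrum first, from an exchange relation that survives the truncation. It allows us to build the eigenfunction transform as a product of three Gaussians. That factorisation is familiar from the work of Cherednik \cite{Che} and Kirillov \cite{Kir}; what has to be shown is that it makes sense on the present lattice.

Section \ref{sec:quant} contains the quantisation, Section \ref{sec:eig} the solution of the joint eigenvalue problem, and Section \ref{sec:disc} some open questions.

\medskip
\textit{Note.} We write $\N_0=\{0,1,2,\dots\}$, $q^z=e^{\mathrm{i}\alpha z}$ and $[z]=\sin(\alpha z/2)$. For a vector $x$, the symbol $q^x$ denotes the multiset of the numbers $X_j=q^{x_j}$, $j=1,\dots,n$. Multiset union is written $\uplus$.

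\section{Quantisation}\label{sec:quant}

\subsection{Notation and the quantisation condition}
Let $\Lambda\supset Q$ be the $A_{n-1}$ weight and root lattices in $E_n$, let $\omega_r$ be the fundamental weights, and let $\rho=\sum_r\omega_r$, so that $\rho_j=(n+1)/2-j$. For $J\subset\{1,\dots,n\}$, let $1_J\in\Z^n$ be its indicator vector, $\nu_J$ the projection of $1_J$ onto $E_n$, and $(T_J\phi)(x)=\phi(x+\nu_J)$. Indices are read modulo $n$ when we ask whether they belong to $J$. The Macdonald-Ruijsenaars operators
$$
D_r=\sum_{|J|=r}V_J(x)T_J,\qquad V_J(x)=\prod_{i\in J,\,j\notin J}\frac{[x_i-x_j+g]}{[x_i-x_j]},\qquad r=0,\dots,n,
$$
commute \cite{Rui87}, and $D_0=D_n=1$. The quantum integrals are their symmetrised versions $\sum_{|J|=r}W_J(x)T_J$, where
\begin{equation}\label{W2}
W_J(x)^2=V_J(x)V_{J^c}(x+\nu_J)=\prod_{i\in J,\,j\notin J}\frac{[x_i-x_j+g][x_i-x_j+1-g]}{[x_i-x_j][x_i-x_j+1]}.
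\end{equation}
The numerator forbids a distance between two particles to drop from $g$ to $g-1$, or to rise from $g-1$ to $g$. The quantum counterparts of the walls of \eqref{Sigma} are therefore the zero sets of the $n$-periodic families
$$
a_j(x)=g-1-(x_j-x_{j+k}),\qquad b_j(x)=x_j-x_{j+k+1}-g.
$$
As in \cite{vDV,GH}, we ask for a lattice that meets every wall.

\begin{lemma}\label{Lem:quant}
If $g$ is of type (ii), then each of the $2n$ inequalities in \eqref{Sigma} defines a facet. A translate of $\Lambda$ meets all the hyperplanes $a_j=0$ and $b_j=0$ if and only if $N,g\in\Z$ and the translate is $\Lambda$ itself.
\end{lemma}

\begin{proof}
By cyclic symmetry, either all or none of the inequalities in each of the two families define facets. If one family defines none, the other cuts out $\overline\Sigma$. Boundedness then forces its step, $k$ or $k+1$, to be coprime to $n$, and $\overline\Sigma$ is a simplex. At each vertex the positions form an arithmetic progression modulo $N$ with difference $g$, so they are distinct. Hence $\overline\Sigma\subset\cA_n$ and $g$ is of type (i).

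If $x+\Lambda$ meets all the hyperplanes, then $x_j-x_{j+k}$ and $x_j-x_{j+k+1}$ lie in $g+\Z$ for all $j$. Thus all $x_j-x_{j+1}$ are integers, and so are $N$ and $g$. The converse is clear, since $1\leq k\leq n-2$ for type (ii).
\end{proof}

From now on we assume only that $0\leq k\leq n-1$ and
\begin{equation}\label{quant}
N,g\in\N,\qquad M\equiv(k+1)N-ng\geq1,\qquad M'\equiv n(g-1)-kN\geq0.
\end{equation}
The first inequality holds by the definition of $k$. Since $\sum_{j=1}^nb_j=M$ and $\sum_{j=1}^na_j=M'$, the second is needed for the lattice below to be non-empty. For any fixed rational type (ii) value of $g/N$, it holds once $N$ is large. Note that $M+M'=N-n$, so $q$ has order $N>n$.

\subsection{The finite-dimensional Hilbert space}
Our Hilbert space is $\ell^2(L)$, with its standard inner product $(\cdot,\cdot)$, where
$$
L=\{x\in\Lambda\mid a_j(x)\geq0,\ b_j(x)\geq0\ \text{for all }j\}.
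$$
The set $L$ contains the point with coordinates $\mathrm{const}-\lfloor jN/n\rfloor$. The identities
\begin{equation}\label{gaps}
x_j-x_{j+1}-1=a_{j+1}+b_j=a_{j-k}+b_{j-k}
\end{equation}
show that $L\subset\cA_n$. Consequently $L$ is finite, the multiset $q^x$ determines $x\in L$, and
\begin{equation}\label{key}
x_i-x_j\geq g\iff j\geq i+k+1\qquad(x\in L,\ i,j\in\Z).
\end{equation}
The set $L$ is invariant under the reflection $x^*_j=-x_{n+1-j}$. It is also invariant under the rotation $x_j\mapsto x_{j+1}+N/n$, which multiplies $q^x$ by $e^{2\pi\mathrm{i}/n}$.

Finally, $L$ is connected by steps $\nu_J$. Given $x\neq x'$ in $L$, let $J$ consist of the indices at which $x'_j-x_j$ is maximal. Each coordinate difference of $x+\nu_J$ lies between those of $x$ and $x'$, so $x+\nu_J$ belongs to $L$ and is closer to $x'$.

For example, $n=4$, $N=9$, $g=4$ is of type (ii) with $k=1$. Here $L$ has eight points, whose gaps $x_j-x_{j+1}$ are the cyclic permutations of $(2,2,2,3)$ and $(1,3,2,3)$.

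\subsection{The discrete difference operators}\label{sec:ops}
Suppose that $x$ and $x+\nu_J$ lie in $L$. The factors of $V_J(x)$ can be written as $[w-g]/[w]$, with $w=x_{i-l}-x_i$, $i\in J$, $i-l\notin J$ and $0<l<n$. If $l\leq k$, then $w<g$ and the factor is negative. If $l>k$, then \eqref{key} applied to $x+\nu_J$ gives $w-1\geq g$ and the factor is positive. So $V_J(x)$ is non-zero and has the sign
$$
s_J=(-1)^{\#\{(i,l)\,\mid\,i\in J,\ 1\leq l\leq k,\ i-l\notin J\}},
$$
which is also its sign in the interior of $\overline\Sigma$. A cyclic shift moves as many indices into $J$ as out of it, so $s_{J^c}=s_J$. Hence \eqref{W2} is positive. We let $W_J(x)$ be its square root of sign $s_J$ and define
$$
(\hat S_r\phi)(x)=\sum_{|J|=r,\ x+\nu_J\in L}W_J(x)\phi(x+\nu_J),\qquad \hat H_r=\tfrac12(\hat S_r+\hat S_{n-r}).
$$
For $1\leq r\leq n-1$, the $\hat H_r$ quantise the classical integrals $\sum_{|J|=r}s_J\cos\langle\nu_J,p\rangle\sqrt{V_J(x)V_J(-x)}$.

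More generally, to $A=\sum_Jf_J(x)V_J(x)T_J$ we associate the operator $\hat A$ on $\ell^2(L)$ obtained by replacing $V_J$ with $W_J$ and keeping only the steps within $L$. The positive function
$$
\Delta(x)=\prod_{1\leq i<j\leq n}\bigg(\big|[x_i-x_j]\big|\prod_{\substack{|l|<g\\ x_i-x_j+l\notin N\Z}}\big|[x_i-x_j+l]\big|\bigg)
$$
satisfies
\begin{equation}\label{rec}
\Delta(x+\nu_J)/\Delta(x)=V_J(x)/V_{J^c}(x+\nu_J),\qquad x,\,x+\nu_J\in L.
\end{equation}
Therefore $\hat A=\Delta^{1/2}A|_L\Delta^{-1/2}$, where $A|_L$ is the $L\times L$ block of the matrix of $A$.

To control the discarded steps, we use the deformation
\begin{equation}\label{def}
N_\eps=N+n\eps,\qquad g_\eps=g+(k+1)\eps,\qquad x^\eps=x+\eps\rho.
\end{equation}
It is understood that expressions evaluated at $x^\eps$ are formed with $N_\eps$ and $g_\eps$. Then $x_i^\eps-x_j^\eps=x_i-x_j+(j-i)\eps$ for all $i,j\in\Z$, so $M$ and the $b_j$ do not change.

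\begin{lemma}\label{Lem:trunc}
If $x$ and $x+\nu_J+\nu_K$ lie in $L$ but $z=x+\nu_J$ does not, then $V_J(x^\eps)V_K(z^\eps)\to0$ as $\eps\to0$.
\end{lemma}

\begin{proof}
The function $V_J(x^\eps)$ is regular at $\eps=0$. Since $z_j\geq z_{j+1}$ and $z_j>z_{j+2}$, the denominator of $V_K(z^\eps)$ vanishes at $\eps=0$ to order at most $|C|$, where $C=\{j\in\Z_n\mid z_j=z_{j+1}\}$.

If some $b_j(z)<0$, then $b_j(x)=0$, $j\notin J$ and $j+k+1\in J$. In that case $V_J(x^\eps)$ vanishes identically.

Otherwise $A=\{j\in\Z_n\mid a_j(z)=-1\}$ is non-empty, and $a_j(z)\geq0$ for $j\notin A$. For $j\in A$, the return to $L$ requires $j+k\in K$ and $j\notin K$. The numerator of $V_K(z^\eps)$ thus contains the factor $[z^\eps_{j+k}-z^\eps_j+g_\eps]=O(\eps)$. It remains to show that $|C|<|A|$.

By \eqref{gaps}, $j-1\in C$ if and only if $j\in A$ and $b_{j-1}(z)=0$. Hence $|C|\leq|A|$. Suppose that equality holds. Then every $j\in A$ has $b_{j-1}(z)=0$ and $j-1\in C$, and the last expression in \eqref{gaps} gives $j-1-k\in A$. So $b_j(z)$ vanishes on a whole coset of $(k+1)\Z_n$. But the sum of the $b_j$ over such a coset equals $M/\gcd(n,k+1)>0$.
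\end{proof}

Taking $K=J^c$ shows that $W_J(x^\eps)\to0$ for every step that leaves $L$. In this sense $\hat S_r$ is the restriction of the formal quantum integral to $L$.

\begin{proposition}\label{Prop:trunc}
Let $A_i,B_i$ be operators of the form $\sum_Jf_JV_JT_J$, with $f_J$ continuous in $x$ and in the parameters. If $\sum_iA_iB_i=0$ for all parameter values, then $\sum_i\hat A_i\hat B_i=0$. In particular, the $\hat S_r$ commute. They are normal, with $\hat S_r^*=\hat S_{n-r}$, and the $\hat H_r$ are self-adjoint.
\end{proposition}

\begin{proof}
For $x,x'\in L$, evaluate the coefficient of the shift by $x'-x$ in $\sum_iA_iB_i$ at $x^\eps$, and let $\eps\to0$. By Lemma \ref{Lem:trunc}, only intermediate points in $L$ contribute. Hence $\sum_iA_i|_LB_i|_L=0$, and we conjugate by $\Delta^{1/2}$. The matrix of $\hat S_r$ is real, and its transpose is $\hat S_{n-r}$ because $W_J(x)=W_{J^c}(x+\nu_J)$.
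\end{proof}

\section{Joint eigenfunctions}\label{sec:eig}
Let $e_r$ be the $r$th elementary symmetric polynomial, and also the operator of multiplication by $e_r(q^x)$. Let $\Gamma$ be multiplication by the Gaussian $\gamma(x)=q^{\langle x,x\rangle/2}$, which we extend holomorphically to complex $x$. On $\Lambda$, the function $\gamma$ is invariant under $S_n$ and under translations by $NQ$.

\subsection{An exchange relation}
Proposition \ref{Prop:trunc} applies only to relations involving two consecutive steps. The relation we need is of this kind. With $X_I=\prod_{i\in I}X_i$, put
$$
D(u)=\sum_{r=0}^nu^rD_r,\qquad B_r(u)=\sum_{|I|=r}X_I\sum_{J\subset I}u^{|J|}V_JT_J,\qquad r=1,\dots,n.
$$
The $B_r(u)$ are essentially the raising operators of Kirillov and Noumi \cite{KN}. We compute their action by a duality argument in the spirit of \cite{DFK}, and claim no novelty for the outcome.

\begin{lemma}\label{Lem:exch}
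For all parameter values, $D(q^{r/n}u)B_r(u)=B_r(qu)D(u)$.
\end{lemma}

\begin{proof}
We first take $q,t$ generic and $X_1,\dots,X_n$ independent. We view $V_J$ as a rational function of $X$, and let $T_J$ multiply the $X_j$ with $j\in J$ by $q$. For a partition $\lambda$ with at most $n$ parts, let $P_\lambda$ be the monic Macdonald polynomial. Put $\tilde P_\lambda=P_\lambda/P_\lambda(t^\rho)$ and $Y_j=q^{\lambda_j}t^{\rho_j}$. By \cite[VI.4, VI.6]{Mac},
\begin{equation}\label{Pieri}
D_r\tilde P_\lambda=e_r(Y)\tilde P_\lambda,\qquad e_r(X)\tilde P_\lambda=\sum_{|J|=r}V_J(Y)\tilde P_{\lambda+1_J},
\end{equation}
where $V_J(Y)=0$ if $\lambda+1_J$ is not a partition.

The coefficient of $u^s$ in $B_r(u)$ is $\sum_{|J|=s}X_Je_{r-s}(X_j:j\notin J)V_JT_J$. It lies in the algebra generated by the $D_i$ and $e_i(X)$. Indeed, taking the commutator with $\sum_jX_j^l$ multiplies the coefficient of $T_J$ by $(1-q^l)\sum_{j\in J}X_j^l$, and $X_Je_{r-s}(X_j:j\notin J)$ is a polynomial in these partial power sums and the $e_i(X)$. Iterating \eqref{Pieri}, we obtain
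$$
B_r(u)\tilde P_\lambda=\sum_{\mu\in\Z^n}c_\mu(Y)\tilde P_{\lambda+\mu}
$$
with finitely many rational functions $c_\mu$ satisfying $c_{w\mu}(wY)=c_\mu(Y)$ for $w\in S_n$.

When expanded in the ratios $X_{j+1}/X_j$, the function $V_J$ has constant term $\prod_{j\in J}t^{\rho_j}$. Hence $B_r(u)P_\lambda$ equals $\prod_{j\leq r}(1+uY_j)P_{\lambda+(1^r)}$ plus terms that are lower in the dominance order. Since this holds for all $\lambda$, we have $c_\mu=0$ unless $\mu\preceq(1^r)$. By equivariance, only the permutations of $(1^r)$ can occur. Comparison with $B_r(0)=e_r(X)$ then gives $c_{1_J}=V_J(Y)\prod_{j\in J}(1+uY_j)$.

It follows that $D(u)B_r(u)$ and $B_r(qu)D(u)$ both map $\tilde P_\lambda$ to
$$
\prod_{j=1}^n(1+uY_j)\sum_{|J|=r}V_J(Y)\prod_{j\in J}(1+quY_j)\,\tilde P_{\lambda+1_J}.
$$
They therefore coincide as difference operators, and this identity of rational coefficients can be specialised. Passing to $E_n$ removes a factor $Z^r$ from $B_r(u)$, where $Z=(X_1\cdots X_n)^{1/n}$. Since $D(u)Z^r=Z^rD(q^{r/n}u)$, the lemma follows.
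\end{proof}

\subsection{The joint spectrum}
We say that a joint eigenvector $\phi$ has \emph{exponent} $y\in\C^n$ if $\sum_jy_j=0$ and $\hat S_r\phi=e_r(q^y)\phi$ for all $r$. Every joint eigenvector has an exponent, because $\hat S_n=1$.

For $\mu\in\N_0^n$ with $d=|\mu|$, let $\bar\mu$ be its projection onto $E_n$. Let $\beta(y,\mu)$ be the multiset of the $d$ numbers $q^{y_j+l}$ with $1\leq j\leq n$ and $0\leq l<\mu_j$. Direct computation gives
\begin{equation}\label{strings}
q^{d/n}q^{y+\bar\mu}\uplus\beta(y,\mu)=q^y\uplus q\beta(y,\mu),\qquad
\frac{\gamma(y+\bar\mu)}{\gamma(y)}=q^{\frac{d(n-d)}{2n}}\prod_{b\in\beta(y,\mu)}b.
\end{equation}

\begin{lemma}\label{Lem:sel}
Let $\phi,\phi'$ be joint eigenvectors with exponents $y,y'$, and let $1\leq r\leq n$. Then either $(e_r\phi,\phi')$ and $(\Gamma^{-1}\hat S_r\Gamma\phi,\phi')$ both vanish, or there is $\mu\in\N_0^n$ with $|\mu|=r$ such that
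$$
q^{y'}=q^{y+\bar\mu},\qquad(\Gamma^{-1}\hat S_r\Gamma\phi,\phi')=\frac{\gamma(y+\bar\mu)}{\gamma(y)}\,(e_r\phi,\phi').
$$
\end{lemma}

\begin{proof}
The polynomial $f(u)=(\hat B_r(u)\phi,\phi')$ has degree at most $r$. Its constant term is $(e_r\phi,\phi')$, and its coefficient of $u^r$ is $q^{-r(n-r)/2n}(\Gamma^{-1}\hat S_r\Gamma\phi,\phi')$. By Lemma \ref{Lem:exch}, Proposition \ref{Prop:trunc} and normality,
$$
f(u)\prod_{j=1}^n(1+uq^{y'_j+r/n})=f(qu)\prod_{j=1}^n(1+uq^{y_j}).
$$
Assume that $f\neq0$. Since $q$ has order $N>r$, comparing lowest and highest terms shows that $f(0)\neq0$ and $\deg f=r$. Thus $f(u)=f(0)\prod_{b\in\beta}(1+ub)$ for a multiset $\beta$ of $r$ non-zero numbers, and
$$
q^{r/n}q^{y'}\uplus\beta=q^y\uplus q\beta.
$$
As $|\beta|<N$, some $b\in\beta$ does not lie in $q\beta$. Then $b=q^{y_j}$ for some $j$, and the relation is preserved if we delete $b$ from $\beta$ and increase $y_j$ by one. After $r$ such steps we arrive at a vector $\mu$ with $\beta=\beta(y,\mu)$ and $q^{r/n}q^{y'}=q^{y+\mu}$. Now apply the second formula in \eqref{strings}.
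\end{proof}

The next lemma transfers equations of low degree from the positions to the spectrum.

\begin{lemma}\label{Lem:transfer}
Let $F$ be a homogeneous symmetric polynomial in $n$ variables of degree $d<N$. If $F(q^x)=0$ for all $x\in L$, then $F(q^y)=0$ for every exponent $y$.
\end{lemma}

\begin{proof}
Write $F=f(e_1,\dots,e_n)$, and fix $\phi,\phi'$ in an orthonormal joint eigenbasis, with exponents $y,y'$. Expand
$$
\big(\Gamma^{-1}f(\hat S_1,\dots,\hat S_n)\Gamma\phi,\phi'\big)\qquad\text{and}\qquad\big(f(e_1,\dots,e_n)\phi,\phi'\big)
$$
by inserting this basis between the factors of each monomial. We apply Lemma \ref{Lem:sel} repeatedly, each time using the exponent produced by the previous step. Corresponding terms of the two expansions then either both vanish or have the ratio $\gamma(y+\bar\mu)/\gamma(y)$, for some $\mu\in\N_0^n$ with $|\mu|=d$ and $q^{y+\bar\mu}=q^{y'}$.

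By \eqref{strings}, $\beta=\beta(y,\mu)$ solves $q^{d/n}q^{y'}\uplus\beta=q^y\uplus q\beta$. This equation has at most one solution of size $d$. Indeed, the difference of the multiplicity functions of two solutions is invariant under multiplication by $q$, so its positive part is zero or has size at least $N$. By \eqref{strings} again, the ratio is the same for all terms. The second matrix element vanishes by assumption, and hence so does the first. Thus $f(\hat S_1,\dots,\hat S_n)=0$.
\end{proof}

\begin{proposition}\label{Prop:lattice}
Every joint eigenvector has a unique exponent in $\Lambda\cap\cA_n$.
\end{proposition}

\begin{proof}
Let $\cE(u)=\prod_j(1-uX_j)$. For $\tau\in\{t,q/t\}$, define $h^\tau(u)=1+\sum_{0<d<N}h^\tau_du^d$ by
\begin{equation}\label{TQ}
\cE(u)h^\tau(u)\equiv\cE(\tau u)h^\tau(qu)\pmod{u^N}.
\end{equation}
Since $q^d\neq1$ for $0<d<N$, this determines $h_d^\tau$ recursively as a homogeneous symmetric polynomial of degree $d$ in $X$. At $X=q^x$ with $x\in L$, the solutions are the telescoping products
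$$
h^t(u)=\prod_{j=1}^n\prod_{l=1}^{b_j(x)}(1-uq^{x_j-l}),\qquad h^{q/t}(u)=\prod_{j=1}^n\prod_{l=1}^{a_j(x)}(1-uq^{x_{j+k}-l}),
$$
of degrees $M$ and $M'$. By Lemma \ref{Lem:transfer}, we also have $\deg h^t\leq M$ and $\deg h^{q/t}\leq M'$ at $X=q^y$, for any exponent $y$.

For such $X$, the congruences \eqref{TQ} are equalities. Indeed, both sides have degree less than $N$ unless $\tau=t$ and $M=N-n$, and in that case the coefficients of $u^N$ agree because $t^nq^M=1$. It follows that the non-constant polynomial $\cE(u)h^t(qu/t)h^{q/t}(u)$ is invariant under $u\mapsto qu$. Its degree is at most $n+M+M'=N$, so it equals $1-cu^N$ with $c\neq0$. Hence the $q^{y_j}$ are distinct and their ratios are $N$th roots of unity. As their product is $1$, the claim follows.
\end{proof}

\subsection{An orthonormal eigenbasis}
For a partition $\lambda$ with conjugate $\lambda'$, let
$$
\hat s_\lambda=\det\big(\hat S_{\lambda'_i-i+j}\big)_{i,j=1}^{\lambda_1},
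$$
where $\hat S_r=0$ for $r<0$ and $r>n$. Each matrix element $\hat s_\lambda(x,y)$ is a signed sum, over paths from $x$ to $y$ in $L$, of products of the $W_J$. For $x,y\in L$ we define
\begin{equation}\label{Psi}
\Psi_y(x)=\frac{\gamma(x)\gamma(y)}{\sqrt{nN^{n-1}}}\sum_{N-n\geq\lambda_1\geq\dots\geq\lambda_n=0}\frac{\hat s_\lambda(x,y)}{\gamma(\bar\lambda+\rho)}\prod_{i<j}2[\lambda_i-\lambda_j+j-i].
\end{equation}
Let $\Psi$ be the matrix whose columns are the $\Psi_y$.

\begin{theorem}\label{Thm:main}
Assume \eqref{quant}. The functions $\Psi_y$, $y\in L$, form an orthonormal basis of $\ell^2(L)$ and satisfy
$$
\hat S_r\Psi_y=e_r(q^y)\Psi_y,\qquad\hat H_r\Psi_y=\sum_{|J|=r}\cos\big(\alpha\langle\nu_J,y\rangle\big)\Psi_y,\qquad\Psi_y(x)=\Psi_x(y).
$$
In particular, the joint spectrum of the $\hat S_r$ is simple. The unitary operators $\Psi$ and $\Gamma$ generate a projective representation of $SL(2,\Z)$.
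\end{theorem}

\begin{proof}
By Proposition \ref{Prop:lattice}, we may define a unitary operator $\tilde\Gamma$ that multiplies each joint eigenvector with exponent $y\in\Lambda$ by $\gamma(y)$. In Lemma \ref{Lem:sel} we now have $\gamma(y+\bar\mu)=\gamma(y')$, by the invariance of $\gamma$ under $S_n$ and $NQ$. The lemma therefore says that $\Gamma^{-1}\hat S_r\Gamma=\tilde\Gamma e_r\tilde\Gamma^{-1}$. So the unitary operator $U=\Gamma\tilde\Gamma\Gamma$ satisfies
\begin{equation}\label{inter}
\hat S_rU=Ue_r.
\end{equation}
Its columns form an orthonormal eigenbasis with the stated eigenvalues. Since the $\hat S_r$ are real, transposition interchanges the spectral projections for the exponents $y$ and $-y$. As $\gamma$ is even, $\tilde\Gamma$ and $U$ are symmetric matrices.

We next show that $\Psi$ equals $U$ up to a constant phase. Put $\chi_z(y)=\sum_{w\in S_n}\sgn(w)q^{\langle wz,y\rangle}$ and $G=\sum_{z\in\Lambda/NQ}\gamma(z)^{-1}$. Orthogonality of characters gives $|G|^2=|\Lambda/NQ|=nN^{n-1}$. For $y\in\Lambda$, unfolding the sum and completing the square yield
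\begin{align*}
\sum_{z\in\Lambda\cap\cA_n}\frac{\chi_\rho(z)\chi_z(y)}{\gamma(z)}
&=\sum_{z\in\Lambda/NQ}\frac{\chi_\rho(z)q^{\langle z,y\rangle}}{\gamma(z)}\\
&=G\sum_{w\in S_n}\sgn(w)\gamma(y+w\rho)=G\gamma(\rho)\gamma(y)\chi_\rho(y).
\end{align*}
Let $y\in\cA_n$, divide by $\chi_\rho(y)\neq0$, and write $z=\bar\lambda+\rho$. The ratio $\chi_z(y)/\chi_\rho(y)$ is the Schur polynomial $s_\lambda(q^y)$, which is the eigenvalue of $\hat s_\lambda$. Hence
$$
G\gamma(\rho)\,\tilde\Gamma=\sum_\lambda\frac{\chi_\rho(\bar\lambda+\rho)}{\gamma(\bar\lambda+\rho)}\,\hat s_\lambda.
$$
Since $\chi_\rho(z)=\prod_{i<j}2\mathrm{i}[z_i-z_j]$, this proves the claim.

Finally, \eqref{inter} and its transpose show that conjugation by $U^2$ maps $e_r$ to $e_{n-r}$ and $\hat S_r$ to $\hat S_{n-r}$. The reflection $(R\phi)(x)=\phi(x^*)$ has the same effect. An operator commuting with all $e_r$ is diagonal. If it also commutes with all $\hat S_r$, it is scalar, because $L$ is connected. Thus $U^2$ is proportional to $R$, which commutes with $\Gamma$. Substituting $\tilde\Gamma=U\Gamma U^{-1}$ into $U=\Gamma\tilde\Gamma\Gamma$, we find that $(\Gamma U)^3$ is scalar. Up to scalars, $s=U$ and $v=\Gamma U$ therefore obey the defining relations $s^4=v^3=1$, $s^2v=vs^2$ of $SL(2,\Z)$.
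\end{proof}

The symmetry $\Psi_y(x)=\Psi_x(y)$ is the quantum form of the classical self-duality found in \cite{FKl}. Part of the result carries over to the elliptic operators.

\begin{corollary}\label{Cor:ell}
Replace $[z]$ by $\sin(\alpha z/2)\prod_{l\geq1}(1-2\sigma^l\cos\alpha z+\sigma^{2l})$, where $-1<\sigma<1$, and assume \eqref{quant}. Then the $\hat S_r$ commute and $\hat S_r^*=\hat S_{n-r}$. Their joint spectrum is simple for all $\sigma$ outside a discrete subset of $(-1,1)$ that does not contain $0$.
\end{corollary}

\begin{proof}
The elliptic $D_r$ commute \cite{Rui87}. Apart from this, Subsection \ref{sec:ops} used only that $[z]$ is odd, $N$-antiperiodic and positive on $(0,N)$, with simple zeros. By Theorem \ref{Thm:main}, some linear combination of the $\hat S_r$ has simple spectrum at $\sigma=0$. The discriminant of its characteristic polynomial is analytic in $\sigma$.
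\end{proof}

\subsection{Macdonald polynomials}
In this subsection we assume that $p=k+1$ is coprime to $n$. Then $L$ is contained in the simplex lattice
$$
L^+=\{x\in\Lambda\mid b_j(x)\geq0\ \text{for all }j\}.
$$
The map $\lambda(x)=\sum_{i=1}^{n-1}b_{ip}(x)\omega_i$ is a bijection from $L^+$ onto the dominant weights with $\lambda_1-\lambda_n\leq M$. The numbers $x_p,x_{2p},\dots,x_{np}$ agree with the coordinates of $\lambda(x)+g\rho$ up to a common shift. Hence $q^{\lambda(x)+g\rho}=\zeta q^x$ for an $n$th root of unity $\zeta$ that does not depend on $x$. The same holds along \eqref{def}.

Write $(z)_l=[z][z+1]\cdots[z+l-1]$. With $\lambda=\lambda(x)$ and $s=j-i$, put
$$
C_+(x)=\prod_{i<j}\frac{(sg+g)_{\lambda_i-\lambda_j}}{(sg)_{\lambda_i-\lambda_j}},\qquad
C_-(x)=\prod_{i<j}\frac{(sg+1)_{\lambda_i-\lambda_j}}{(sg-g+1)_{\lambda_i-\lambda_j}},
$$
and let
$$
\cN=\pm2^{(n-1)(M-1)}n\prod_{s=1}^{n-1}(sg+1)_{M-1},\qquad
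\kappa_\eps(x,y)=\frac{C_+(x)C_-(x)C_-(y)}{\cN\,C_+(y)}\bigg|_{(N,g)\to(N_\eps,g_\eps)}.
$$
The constant sign in $\cN$ is chosen to make $\cN$ positive for large $\eps$.

For large $\eps>0$, the parameters $(N_\eps,g_\eps)$ are of type (i), and $\{x^\eps\mid x\in L^+\}$ is the lattice of G\"orbe and Halln\"as. We use their main result \cite[Theorem 1, Proposition 2]{GH} in the following form. The $D_r$ restrict to functions on this lattice, and they have simple joint spectrum $e_r(\zeta q^{y^\eps})$, $y\in L^+$. The spectral projections have the matrices
\begin{equation}\label{GH}
\Pi_y^\eps(x,x')=\kappa_\eps(x',y)\,P_{\lambda(y)}(q^{x^\eps})\,P_{\lambda(y)}(q^{-x'^\eps}).
\end{equation}
Moreover, the weight $C_+C_-$ satisfies the recurrence \eqref{rec} on this lattice \cite[Lemma 3]{GH}. These are identities between meromorphic functions of $\eps$, so they persist for small $\eps\neq0$. At $\eps=0$, however, the operators may have poles on $L^+\setminus L$, and the limit requires care.

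\begin{theorem}\label{Thm:Mac}
Assume \eqref{quant} and $\gcd(n,k+1)=1$. For $x,y\in L$, the Macdonald polynomial $P_{\lambda(y)}$ is regular at $(q,t)=(e^{2\pi\mathrm{i}/N},e^{2\pi\mathrm{i}g/N})$, and $\kappa(x,y)=\lim_{\eps\to0}\kappa_\eps(x,y)$ is finite and positive. If $y'\in L$ is defined by $q^{y'}=\zeta q^y$, then
$$
\Psi_{y'}(x)=\theta_y\,\kappa(x,y)^{1/2}P_{\lambda(y)}(q^x;q,t),\qquad|\theta_y|=1.
$$
In particular, $\sum_{x\in L}\kappa(x,y)P_{\lambda(y)}(q^x)\overline{P_{\lambda(z)}(q^x)}=\delta_{yz}$ for $y,z\in L$.
\end{theorem}

\begin{proof}
\emph{Step 1: separation.} We claim that $q^z=q^y$, with $y\in L$ and $z\in L^+$, implies $z=y$. We can write $z_j=y_{\pi(j)}$ for a bijection $\pi$ of $\Z$ such that $\pi(j)-j$ is $n$-periodic with mean zero. By \eqref{key}, the inequality $b_j(z)\geq0$ gives $\pi(j+p)\geq\pi(j)+p$. Since $p$ generates $\Z_n$, the function $\pi(j)-j$ is constant, and hence zero.

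Every dominant weight below $\lambda(y)$ is of the form $\lambda(z)$ with $z\in L^+$. Its joint eigenvalue thus differs from that of $\lambda(y)$. By the triangularity of the $D_r$, the polynomial $P_{\lambda(y)}$ is regular.

\emph{Step 2: an invariant ideal.} We use the wheel condition of Feigin, Jimbo, Miwa and Mukhin, and adapt \cite[Lemma 3.1]{FJMM}. Define $\bar p\in\{1,\dots,n-1\}$ and integers $\ell,m$ by $\bar pp=1+\ell n$ and $m=\ell N-\bar pg$. A \emph{wheel} is a cyclic sequence of $\bar p$ distinct indices $i_s$ such that
\begin{equation}\label{wheel}
X_{i_s}=tq^{m_s}X_{i_{s+1}},\qquad m_s\in\N_0,\qquad m_1+\dots+m_{\bar p}=m.
\end{equation}
There are no wheels if $m<0$.

For $x\in L^+$, the multiset $q^x$ contains a wheel if and only if $x\notin L$. To see this, note that
\begin{equation}\label{adm}
\sum_{i=0}^{\bar p-2}b_{j+k+ip}=a_j+1+m.
\end{equation}
If $a_j(x)<0$, the indices $j+k,\,j+k+p,\dots,j+k+(\bar p-1)p\equiv j$ therefore form a wheel, whose last link has $m_{\bar p}=-1-a_j(x)$. Conversely, a wheel at $x\in L$ lifts to integers $i_s$ with $x_{i_s}-x_{i_{s+1}}=g+m_s$. The total distance is $\ell N$, so the index advances by $\ell n$ in one round. But by \eqref{key} it advances by at least $\bar pp>\ell n$.

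Let $\cP$ be the ring of symmetric Laurent polynomials on $X_1\cdots X_n=1$ whose coefficients are holomorphic germs in the two parameters $(\mathsf N,\mathsf g)$ at $(N,g)$. Let $\cI\subset\cP$ be the ideal of those that vanish on all loci \eqref{wheel} whenever $\bar p\,\mathsf g+m=\ell\,\mathsf N$. Then $D_r\cI\subset\cI$. Indeed, since $\gcd(\ell,\bar p)=1$, the $X_j$ are distinct at a generic point of such a locus, so no $V_J$ has a pole there. A shift $T_J$ either leads to another wheel or turns some $m_s=0$ into $-1$, and in the latter case $V_J=0$.

For $f\in\cI$, let $f|_L$ be its restriction to $L$ at the parameter values $(N,g)$. A step from $L$ that makes some $b_j$ negative has $V_J=0$. Any other step out of $L$ ends in $L^+\setminus L$, where $f$ vanishes. Therefore
\begin{equation}\label{restr}
(D_rf)|_L=D_r|_L\,(f|_L),\qquad f\in\cI.
\end{equation}

\emph{Step 3: convergence of the projections.} Fix $x',y\in L$. For each locus \eqref{wheel}, choose one of its defining linear forms that is non-zero at $q^{x'}$, and take the product. Multiply it by a polynomial that vanishes at the non-trivial permutations of $(q^{x'_1},\dots,q^{x'_n})$ but not at this point itself, and symmetrise. This gives an element of $\cI$ that is non-zero at $x'$. By Step 1 and Lagrange interpolation, a multiple $f\in\cI$ of it satisfies $f(z^\eps)=\delta_{zx'}$ for all $z\in L^+$ and small $\eps$.

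Similarly, there is a polynomial $F_\eps$ in $e_1,\dots,e_{n-1}$, holomorphic at $\eps=0$, that equals $\delta_{zy}$ at $\zeta q^{z^\eps}$ for $z\in L^+$. With $\eps=(\mathsf N-N)/n$, we have $F_\eps(D)f\in\cI$, where $D=(D_1,\dots,D_{n-1})$. By \eqref{restr}, for $x\in L$,
$$
\Pi^\eps_y(x,x')=(F_\eps(D)f)(x^\eps)\longrightarrow F_0(D|_L)(x,x')\qquad(\eps\to0).
$$
By Theorem \ref{Thm:main} and the rotation invariance of $L$, the operator $F_0(\hat S)$ is the orthogonal projection onto $\Psi_{y'}$. Hence
\begin{equation}\label{lim}
\lim_{\eps\to0}\Pi^\eps_y(x,x')=\Delta(x)^{-1/2}\,\Psi_{y'}(x)\overline{\Psi_{y'}(x')}\,\Delta(x')^{1/2}.
\end{equation}

\emph{Step 4: the order of $\kappa_\eps$.} All factors of $C_\pm$ and $\cN$ have the form $[cg+l]$ with $0\leq c\leq n$. Those with $c=0$ or $c=n$ do not vanish at $\eps=0$, because $M<N$. The others have at most simple zeros, because $cp\notin n\Z$. So each symbol $(z)_l$ that occurs has order $\lceil(z+l)/N\rceil-\lceil z/N\rceil$ at $\eps=0$.

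For $x\in L$ and $s=j-i$, put $z=\lambda_i-\lambda_j+sg=x_{ip}-x_{jp}$. From \eqref{key} and $x\in\cA_n$ we obtain
\begin{align*}
\Big\lceil\frac zN\Big\rceil&=\Big\lceil\frac{sp}n\Big\rceil,&
\Big\lceil\frac{z+g}N\Big\rceil&=\Big\lceil\frac{(s+1)p}n\Big\rceil,\\
\Big\lceil\frac{z+1}N\Big\rceil&=\Big\lfloor\frac{sp}n\Big\rfloor+1,&
\Big\lceil\frac{z+1-g}N\Big\rceil&=\Big\lfloor\frac{(s-1)p}n\Big\rfloor+1.
\end{align*}
Thus $\ord C_+(x)$ does not depend on $x\in L$. With $\eta_s=\lfloor sp/n\rfloor-\lfloor sg/N\rfloor$, we also get
$$
\ord C_-(x)=\sum_{s=1}^{n-1}(n-s)(\eta_s-\eta_{s-1})=\sum_{s=1}^{n-1}\eta_s.
$$
Using $sg+M=pN-(n-s)g$ and $2\sum_{s=1}^{n-1}\lfloor sp/n\rfloor=(n-1)(p-1)$, we find
$$
\ord\cN=\sum_{s=1}^{n-1}\Big(p-1-\Big\lfloor\frac{(n-s)g}N\Big\rfloor-\Big\lfloor\frac{sg}N\Big\rfloor\Big)=2\sum_{s=1}^{n-1}\eta_s.
$$
Hence $\ord\kappa_\eps(x,y)=0$, and $\kappa(x,y)$ is finite and non-zero.

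By \eqref{rec} and the connectedness of $L$, the ratio $\kappa(x,y)/\Delta(x)$ does not depend on $x$. The coefficients of $P_{\lambda(y)}$ are real, since they are invariant under $(q,t)\mapsto(q^{-1},t^{-1})$. Comparing \eqref{GH} with \eqref{lim} for $x=x'$ now shows that $\kappa>0$. The same comparison for general $x,x'$ gives the formula for $\Psi_{y'}$.
\end{proof}

By \eqref{adm}, the weights in Theorem \ref{Thm:Mac} are those for which any $\bar p-1$ cyclically consecutive labels $b_p,b_{2p},\dots,b_{np}$ add up to more than $m$. This is a cyclic version of the admissibility condition of \cite{FJMM}.

The theorem also settles the case $\gcd(n,k)=1$. The substitution $(g,k)\mapsto(N+1-g,n-1-k)$ interchanges the families $a_j$ and $b_j$, and hence $M$ and $M'$. It preserves $L$ and multiplies $\hat S_r$ by $(-1)^{r(n-r)}$. For $M'\geq1$ the eigenfunctions are therefore given by Macdonald polynomials with parameters $(q,q/t)$, while for $M'=0$ the set $L$ is a single point. If $n$ is a prime power, then $k$ or $k+1$ is coprime to $n$, so all couplings satisfying \eqref{quant} are covered.

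\section{Discussion}\label{sec:disc}
We have quantised the type (ii) compactified trigonometric RS systems and found their joint spectrum and an orthonormal eigenbasis. The spectrum is labelled by the lattice of positions itself, as classical self-duality suggests.

Several questions remain. When $k$ and $k+1$ both share a factor with $n$, we have not reduced \eqref{Psi} to a Macdonald polynomial. Each family of walls then splits into several cycles, and we expect that an antisymmetrisation over these cycles is needed. In the elliptic case, we do not know whether the exceptional set in Corollary \ref{Cor:ell} is empty; for $k=0$ it is, by \cite{vDG}. Finally, for $k=0$, Kirillov \cite{Kir} obtained the eigenfunction transform from the modular action associated with a once-punctured torus. We expect $\Psi$ to arise in the same way for general $k$, with the puncture labelled by a symmetric power twisted by a simple current, but we have not proved this.

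\begin{thebibliography}{99}

\bibitem{Che}
I.~Cherednik, Double Affine Hecke Algebras, London Math. Soc. Lecture Note Ser. 319, Cambridge University Press, 2005.

\bibitem{vDG}
J.F.~van Diejen and T.~G\"orbe, \emph{Elliptic Ruijsenaars difference operators on bounded partitions}, Int. Math. Res. Not. (2022); arXiv:2106.06512.

\bibitem{vDV}
J.F.~van Diejen and L.~Vinet, \emph{The quantum dynamics of the compactified trigonometric Ruijsenaars-Schneider model}, Commun. Math. Phys. \textbf{197} (1998) 33--74.

\bibitem{DFK}
P.~Di Francesco and R.~Kedem, \emph{Macdonald duality and the proof of the quantum Q-system conjecture}, arXiv:2112.09798.

\bibitem{FD}
L.~Feh\'er and H.R.~Dullin, \emph{Spherical singularities in compactified Ruijsenaars-Schneider systems}, arXiv:2604.18023.

\bibitem{FKl}
L.~Feh\'er and T.J.~Kluck, \emph{New compact forms of the trigonometric Ruijsenaars-Schneider system}, Nucl. Phys. B \textbf{882} (2014) 97--127.

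\bibitem{FJMM}
B.~Feigin, M.~Jimbo, T.~Miwa and E.~Mukhin, \emph{Symmetric polynomials vanishing on the shifted diagonals and Macdonald polynomials}, Int. Math. Res. Not. (2003) 1015--1034; arXiv:math/0209042.

\bibitem{GH}
T.F.~G\"orbe and M.A.~Halln\"as, \emph{Quantization and explicit diagonalization of new compactified trigonometric Ruijsenaars-Schneider systems}, J. Integrable Syst. \textbf{3} (2018) xyy015; arXiv:1707.08483.

\bibitem{Kir}
A.A.~Kirillov Jr., \emph{On an inner product in modular tensor categories}, J. Amer. Math. Soc. \textbf{9} (1996) 1135--1169.

\bibitem{KN}
A.N.~Kirillov and M.~Noumi, \emph{$q$-Difference raising operators for Macdonald polynomials and the integrality of transition coefficients}, arXiv:q-alg/9605005.

\bibitem{Mac}
I.G.~Macdonald, Symmetric Functions and Hall Polynomials, second edition, Oxford University Press, 1995.

\bibitem{Rui87}
S.N.M.~Ruijsenaars, \emph{Complete integrability of relativistic Calogero-Moser systems and elliptic function identities}, Commun. Math. Phys. \textbf{110} (1987) 191--213.

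\bibitem{Rui95}
S.N.M.~Ruijsenaars, \emph{Action-angle maps and scattering theory for some finite-dimensional integrable systems III. Sutherland type systems and their duals}, Publ. RIMS \textbf{31} (1995) 247--353.

\end{thebibliography}
\end{document}
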